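\documentclass[reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{Typical bounded differences without the worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bounded differences inequality gives Gaussian tails for a function $f(X)$ of $N$ independent random variables, provided that changing the $k$-th variable never changes $f$ by more than $c_k$. Warnke's typical bounded differences inequality asks for this only on a likely event $\Gamma$, but its estimates still depend on the worst case changes outside $\Gamma$.

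We show that the worst case is irrelevant. If the Lipschitz condition holds for neighbouring points of $\Gamma$, then outside an event of probability $O(\sqrt N\,\PP(X\notin\Gamma))$ the function $f$ \emph{equals} a function that satisfies it everywhere, with the same $c_k$. The factor $\sqrt N$ is optimal. Up to this additive error, $f$ therefore inherits every tail bound for Lipschitz functions, with its constants. We also prove a dimension-free form of the result, and a tail bound whose bad event does not depend on $f$.

The proof uses a nonlinear heat flow. As an application we remove the logarithmic factor from the directed Talagrand inequality for hypergrids of Black, Chakrabarty and Seshadhri.
\end{abstract}

\section{Introduction}
Many quantities in probabilistic combinatorics have the form $f(X)$, where $X=(X_1,\ldots,X_N)$ is a family of independent random variables and no single variable has much effect on $f$. The standard way to prove that such a quantity is concentrated is the following theorem. Throughout, $X_k$ takes values in a set $\Lambda_k$, we write $\Omega=\prod_{k\in[N]}\Lambda_k$, and all functions and events are measurable. Two points of $\Omega$ are \emph{$k$-neighbours} if they differ only in the $k$-th coordinate. Given $c_1,\ldots,c_N\ge0$, not all zero, we set $\sigma^2=\sum_k c_k^2$.

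\begin{theorem}[`Bounded differences inequality' \cite{McD}]\label{thm:McD}
Suppose that $f:\Omega\to\RR$ satisfies
\begin{itemize}
\item[(L)] $|f(x)-f(y)|\le c_k$ for all $k\in[N]$ and all $k$-neighbours $x,y\in\Omega$.
\end{itemize}
Then $\PP(f(X)\ge \EE f(X)+t)\le e^{-2t^2/\sigma^2}$ for all $t\ge0$.
\end{theorem}

In applications (L) often holds with good constants only on some likely event $\Gamma\subseteq\Omega$. We always write
\[
\eps=\PP(X\notin\Gamma).
\]
Building on an idea of Shamir and Spencer~\cite{SS}, Warnke proved a general inequality for this situation (see Kutin~\cite{Kutin} for a related earlier result).

\begin{theorem}[`Typical bounded differences inequality' \cite{W}]\label{thm:W}
Suppose that for all $k$-neighbours $x,y$ the difference $|f(x)-f(y)|$ is at most $c_k$ if $x\in\Gamma$, and at most $d_k\ge c_k$ in any case. For all $\gamma_1,\ldots,\gamma_N\in(0,1]$ there is an event $\cB$, not depending on $f$, with $\neg\cB\subseteq\Gamma$ and $\PP(\cB)\le\eps\sum_k\gamma_k^{-1}$, such that for $e_k=\gamma_k(d_k-c_k)$ and all $t\ge0$ we have
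\[
\PP(f(X)\ge\EE f(X)+t\text{ and }\neg\cB)\le\exp\Bigl(-\frac{t^2}{2\sum_k(c_k+e_k)^2}\Bigr).
\]
\end{theorem}

The worst case has not disappeared here. If $c_k=c$ and $d_k=d\ge2c$, then keeping $e_k\le c$ forces an error term of order $N(d/c)\eps$, and without a bound $d$ there is no conclusion. Moreover, a factor of $4$ is lost in the exponent unless the variables are two-valued. If the bound $c_k$ is only known when \emph{both} $x$ and $y$ lie in $\Gamma$, then the variant in~\cite{W} loses a further factor, the reciprocal of the smallest probability $\PP(X_k=a)$.

Later work avoids the $d_k$ under other hypotheses. Kontorovich~\cite{Kon} and Maurer and Pontil~\cite{MP} assume tail conditions on the one-coordinate changes. Combes~\cite{Combes} extends $f$ from $\Gamma$ to $\Omega$ and obtains the error term $\eps$. His argument needs $|f(x)-f(y)|\le\sum_{k:\,x_k\ne y_k}c_k$ for \emph{all} $x,y\in\Gamma$. (The arXiv text treats this as equivalent to the condition on neighbours, but it is strictly stronger; see Proposition~\ref{prop:opt}.) The closest result we know under a local hypothesis comes from property testing. For two-valued variables, the dimension reduction theorem of Chakrabarty, Dixit, Jha and Seshadhri~\cite{CDJS} implies that $f$ equals a function satisfying (L) outside an event of probability $4N\eps$.

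\subsection{Lipschitz removal}
Our main result shows that, for arbitrary independent variables and with no assumption on $f$ outside $\Gamma$, the true price of the bad event is of order $\sqrt N\eps$. In all statements one may take $C=1600$; we have not optimized this constant.

\begin{theorem}[`Lipschitz removal']\label{thm:main}
Let $X=(X_1,\ldots,X_N)$ be a family of independent random variables and let $\Gamma\subseteq\Omega$ be an event. Suppose that $f:\Omega\to\RR$ satisfies the two-sided typical Lipschitz condition
\begin{itemize}
\item[(TL2)] $|f(x)-f(y)|\le c_k$ for all $k\in[N]$ and all $k$-neighbours $x,y\in\Gamma$.
\end{itemize}
Then there is a function $g:\Omega\to\RR$ that satisfies (L), with the same $c_k$, such that
\begin{equation}\label{eq:main}
\PP(f(X)\ne g(X))\le C\sqrt N\,\eps .
\end{equation}
In particular, for $m=\EE g(X)$ and all $t\ge0$ we have
\begin{equation}\label{eq:tail}
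\PP(f(X)\ge m+t)\le e^{-2t^2/\sigma^2}+C\sqrt N\,\eps ,
\end{equation}
and the same bound holds for $\PP(f(X)\le m-t)$.
\end{theorem}

Since $f$ is arbitrary outside $\Gamma$, its mean need not even exist. The centre $m$ is nevertheless easy to locate.

\begin{remark}\label{rem:centre}
(i) If $C\sqrt N\eps\le1/4$, then every median of $f(X)$ is within $\sigma$ of $m$.
(ii) If $f$ takes values in an interval of length $D$, we may choose $g$ so that $|\EE f(X)-m|\le C\sqrt N\eps D$.
(iii) If the $\Lambda_k$ are finite, all values have positive probability, and $f$ has worst case changes $d_k\ge c_k$, we may choose $g$ so that $|\EE f(X)-m|\le2\eps\sum_k(d_k-c_k)$.
\end{remark}

For a direct comparison, let $\beta=\eps\sum_k\gamma_k^{-1}\ge N\eps$ be the error term of Theorem~\ref{thm:W}. Under the hypotheses of that theorem and of~(iii) we obtain
\[
\PP\bigl(f(X)\ge\EE f(X)+2\beta\max_k e_k+t\bigr)\le e^{-2t^2/\sigma^2}+C\sqrt N\,\eps .
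\]
So the $e_k$ survive only in a small shift of the centre, and the exponent is that of Theorem~\ref{thm:McD}.

\subsubsection{A dimension-free version}
The number of variables enters \eqref{eq:main} only as a bound on the number of coordinates that can misbehave at one point. Theorem~\ref{thm:main} is the case $\Gamma_1=\cdots=\Gamma_N=\Gamma$ of the next result.

\begin{theorem}[`Dimension-free Lipschitz removal']\label{thm:free}
Let $\Gamma_1,\ldots,\Gamma_N\subseteq\Omega$ be events such that $|f(x)-f(y)|\le c_k$ for all $k\in[N]$ and all $k$-neighbours $x,y\in\Gamma_k$. Let $S$ be the number of $k$ with $X\notin\Gamma_k$. Then there is a function $g$ satisfying (L) with
\[
\PP(f(X)\ne g(X))\le C\,\EE\sqrt S .
\]
\end{theorem}

\begin{remark}\label{rem:Marg}
If $f$ also satisfies (TL2), then $\EE\sqrt S$ may be replaced by $\sqrt{\eps\,\EE S}$. No relation between $\Gamma$ and the $\Gamma_k$ is needed.
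\end{remark}

\subsubsection{Improvement for biased random variables}
When most variables usually take one fixed value, as in a sparse random graph, $N$ can essentially be replaced by the expected number of variables that do not.

\begin{theorem}[`Lipschitz removal for biased variables']\label{thm:biased}
In the setting of Theorem~\ref{thm:main}, let $a_k\in\Lambda_k$ and $p_k=\PP(X_k\ne a_k)$. Then $g$ can be chosen so that
\[
\PP(f(X)\ne g(X))\le\alpha:=C\eps\Bigl(4\sum_kp_k+\log(1/\eps)\Bigr)^{1/2},
\]
where $\alpha=0$ if $\eps=0$.
\end{theorem}

For example, if $X_k\in\{0,1\}$ and $p_k=\PP(X_k=1)$, we can apply to $g$ the Bernstein-type bounded differences inequality for $0$-$1$ variables from~\cite{W}. This gives
\[
\PP(f(X)\ge m+t)\le\exp\Bigl(-\frac{t^2}{2\sum_kp_k(1-p_k)c_k^2+2t\max_kc_k/3}\Bigr)+\alpha .
\]

\subsubsection{One bad event for all functions}
The event $\cB$ of Theorem~\ref{thm:W} is the same for all $f$, so in a union bound over many functions it is paid for only once. The event $\{f\ne g\}$ cannot be chosen in this way (Proposition~\ref{prop:opt}). For tail bounds, however, a common bad event costs only an arbitrarily small loss in the constant.

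\begin{theorem}[`Universal bad event']\label{thm:univ}
For every event $\Gamma$ and every $\eta\in(0,1]$ there is an event $\cB=\cB(\Gamma,\eta)$ with
\[
\PP(\cB)\le512\,C\eta^{-2}\sqrt N\,\eps\quad\text{and}\quad\neg\cB\subseteq\Gamma
\]
such that the following holds. For all $(c_k)_{k\in[N]}$, all $f$ satisfying (TL2) and all $t\ge0$ we have
\[
\PP\bigl(f(X)\ge m+(1+\eta)t+\eta\sigma\text{ and }\neg\cB\bigr)\le e^{-2t^2/\sigma^2},
\]
where $m=\EE g(X)$ for any $g$ as in Theorem~\ref{thm:main}.
\end{theorem}

The lower tail follows by considering $-f$, with the same $\cB$ and $m$.

\subsubsection{Random subsets and permutations}
Since Theorem~\ref{thm:main} places no restriction on the distribution of the $X_k$, it transfers to the two most common dependent models. Part~(i) includes the random graph with a fixed number of edges.

\begin{corollary}\label{cor:perm}
Let $c>0$, and let $\Gamma$ be an event that fails with probability $\eps$.
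\begin{itemize}
\item[(i)] Let $U$ be a uniformly random $r$-subset of $[n]$. If $|f(V)-f(V')|\le c$ whenever $V,V'\in\Gamma$ and $|V\cap V'|=r-1$, then for some $m$ and all $t\ge0$ we have $\PP(|f(U)-m|\ge t)\le2e^{-2t^2/(rc^2)}+C\sqrt r\,\eps$.
\item[(ii)] Let $\pi$ be a uniformly random permutation of $[n]$. If $|f(\tau)-f(\tau')|\le c$ whenever $\tau\in\Gamma$ and $\tau'$ differs from $\tau$ by a transposition, then for some $m$ and all $t\ge0$ we have $\PP(|f(\pi)-m|\ge t)\le2e^{-t^2/(2nc^2)}+C\sqrt n\,\eps$.
\end{itemize}
\end{corollary}

\subsection{Discussion and applications}

\subsubsection{Optimality}
\begin{proposition}\label{prop:opt}
Let $X$ be uniform on $\{0,1\}^N$ and let $c_k=1$ for all $k$.
\begin{itemize}
\item[(i)] Let $0\le j<N$ with $N-j$ odd. There are $\Gamma$ and $f$ satisfying (TL2), with $\eps=\Theta(2^{-j}/\sqrt{N-j})$, such that $\PP(f(X)\ne g(X))\ge\sqrt{N-j}\,\eps/4$ for every $g$ satisfying (L).
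\item[(ii)] Let $N$ be odd and $D>0$. There are $\Gamma$ and $f$ satisfying (TL2), with $\eps\le2/\sqrt N$, such that $\PP(f(X)=0)=\PP(f(X)=D)=1/2$.
\item[(iii)] Let $N=2^r-1\ge3$. There is an event $\Gamma$ with $\eps=2/(N+1)$ and the following property. If $\neg\cB\subseteq\Gamma$, and every $f$ satisfying (TL2) agrees on $\neg\cB$ with a function satisfying (L), then $\PP(\cB)\ge1/2$.
\end{itemize}
The examples in (i) and (ii) also satisfy the one-sided condition of Theorem~\ref{thm:W}.
\end{proposition}

By (i), the bound \eqref{eq:main} is best possible up to the value of $C$, for every order of magnitude of $\eps$ between $2^{-N/2}$ and $N^{-1/2}$. By (ii), the condition $\eps=o(N^{-1/2})$ under which \eqref{eq:tail} gives concentration cannot be relaxed. We leave two finer points open. For much smaller $\eps$ we do not know whether the error term in the tail bound \eqref{eq:tail}, as opposed to \eqref{eq:main}, can be reduced by a logarithmic factor. We also do not know whether the factor $1+\eta$ in Theorem~\ref{thm:univ} is needed.

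\subsubsection{Application: the distance to monotonicity}
Our proof applies to one-sided constraints as well, and monotonicity is one of these. Khot, Minzer and Safra~\cite{KMS} proved a directed analogue of Talagrand's isoperimetric inequality~\cite{Tal} for Boolean functions on the uniform cube, strengthening a result of Chakrabarty and Seshadhri~\cite{CS}. A logarithmic loss was removed in~\cite{PRW}, and real-valued functions on the cube were treated in~\cite{BKR}. For Boolean functions on the uniform hypergrid $[n]^N$, Black, Chakrabarty and Seshadhri~\cite{BCS} proved such an inequality with a loss of $\log n$. The next theorem contains these statements and has no loss.

\begin{theorem}[`Directed Talagrand inequality for product measures']\label{thm:mono}
Let each $\Lambda_k$ be a finite partially ordered set in which every element has positive probability, and let $f:\Omega\to\RR$. Suppose that each pair of $k$-neighbours $x,y$ with $x_k<y_k$ and $f(x)>f(y)$ meets the set $Z_k\subseteq\Omega$. Then there is an increasing function $g$ with
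\[
\PP(f(X)\ne g(X))\le C\,\EE\sqrt{|\{k:X\in Z_k\}|}.
\]
\end{theorem}

To recover the setting of~\cite{BCS}, assign each violating pair to one of its two points, and let $Z_k$ consist of the points that receive a pair of $k$-neighbours. If $f$ is Boolean, then rounding makes $g$ Boolean.

\subsubsection{The method}
We take $g$ to be a best $L^1$-approximation of $f$ by Lipschitz functions. The constraints that $g$ satisfies with equality define a notion of monotonicity, and the indicator of $\{f>g\}$ violates it only where $f$ violates (L). We make this indicator monotone by a nonlinear heat flow, and show that it moves very little. The optimality of $g$ then forces $\{f>g\}$ to be small.

Several ingredients have precedents. Repairing a function along one direction without harming the others is standard in property testing~\cite{GGLRS,AJMR}. Directed heat flows were studied by Yoshida~\cite{Yo}, and were used to prove directed Poincar\'e inequalities by Ferreira Pinto Jr.~\cite{FP} and by Fei and Ferreira Pinto Jr.~\cite{FFP}. The use of a concave function of the solution goes back to the isoperimetric arguments of Bobkov~\cite{Bob} and Bakry and Ledoux~\cite{BL}. The main new step is the scale-by-scale estimate of Lemma~\ref{lem:scale}, which needs only comparison between solutions and no pointwise gradient bound.

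\subsection{Organization of the paper}
Section~\ref{sec:proofs} contains the heat flow argument and the proofs of all upper bounds. The examples of Proposition~\ref{prop:opt} are given in Section~\ref{sec:examples}.

\section{Proofs of the inequalities}\label{sec:proofs}

\subsection{A heat flow inequality}\label{sec:flow}
In this section $\Omega$ is any finite probability space whose points have positive probability. We equip $\RR^\Omega$ with $\langle u,v\rangle=\EE uv$ and the corresponding norm $\|\cdot\|$. A non-empty closed convex set $\cK\subseteq\RR^\Omega$ is \emph{admissible} if it is closed under pointwise maxima, pointwise minima and addition of constants. The following facts are standard; the last is due to Crandall and Tartar~\cite{CT}.

\begin{lemma}\label{lem:proj}
The nearest point projection $\Pi$ onto an admissible set $\cK$ commutes with the addition of constants, preserves expectations and preserves the pointwise order. Furthermore,
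\begin{equation}\label{eq:contr}
\EE(\Pi u-\Pi v)_+\le\EE(u-v)_+\quad\text{for all }u,v.
\end{equation}
\end{lemma}
\begin{proof}
The first two claims hold because $\cK$ is invariant under adding constants. Let $u\le v$ and $r=(\Pi u-\Pi v)_+$. Both $\Pi u-r$ and $\Pi v+r$ lie in $\cK$, so $\langle u-\Pi u,-r\rangle\le0$ and $\langle v-\Pi v,r\rangle\le0$. Adding these gives $\|r\|^2\le\langle u-v,r\rangle\le0$, so $\Pi u\le\Pi v$. For arbitrary $u,v$ it follows that $(\Pi u-\Pi v)_+\le\Pi(\max\{u,v\})-\Pi v$. Taking expectations yields \eqref{eq:contr}.
\end{proof}

Let $\cC_1,\ldots,\cC_N$ be admissible cones, with projections $A_1,\ldots,A_N$. These projections fix the constants and are positively homogeneous. We assume that
\begin{equation}\label{eq:comm}
A_j\cC_k\subseteq\cC_k\quad\text{for all }j,k\in[N].
\end{equation}
Given $h:\Omega\to[0,1]$, a \emph{sandwich} consists of functions $v^-\le h\le v^+$ and $\varphi_k\in\cC_k$ for $k\in[N]$. Its two costs are
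\[
a=\EE(v^+-v^-)\quad\text{and}\quad b=\sum_k\EE\bigl[(\varphi_k-v^+)_++(v^--\varphi_k)_+\bigr].
\]
Let $K_h(\lambda)$ be the infimum of $\lambda a+b$ over all sandwiches. This is a concave function of $\lambda>0$, and trivial sandwiches show that $K_h(\lambda)\le\min\{\lambda,N\}$.

\begin{proposition}[`Heat flow inequality']\label{prop:flow}
Let $h:\Omega\to[0,1]$ and $J=\int_0^\infty K_h(\lambda)\lambda^{-3/2}\,d\lambda$. Then there is $u\in\bigcap_k\cC_k$ with $0\le u\le1$, $\EE u=\EE h$ and $\|u-h\|^2\le24J$.
\end{proposition}

\subsubsection{The flow}
We study the differential equation
\[
\frac{d}{dt}u_t=Lu_t,\qquad\text{where }Lu=\sum_k(A_ku-u).
\]
As $L$ is Lipschitz, there is a unique solution for each initial value. We often suppress the index $t$.

\begin{lemma}\label{lem:basic}
For all solutions $u,v$ the expectation $\EE u_t$ is constant, and both $\EE(u_t-v_t)_+$ and $e^t\dist(u_t,\cC_k)$ are non-increasing in $t$. In particular, the flow preserves the pointwise order, the condition $0\le u\le1$, and each cone $\cC_k$.
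\end{lemma}
\begin{proof}
Solutions are limits of iterates of the Euler step $u\mapsto u+\eta Lu=(1-\eta N)u+\eta\sum_jA_ju$, which is a convex combination for $\eta\le1/N$. By Lemma~\ref{lem:proj} this step preserves $\EE u$ and does not increase $\EE(u-v)_+$. By \eqref{eq:comm} we have
\[
\dist(A_ju,\cC_k)\le\|A_ju-A_jA_ku\|\le\|u-A_ku\|=\dist(u,\cC_k),
\]
and the left hand side vanishes for $j=k$. Since $\dist(\cdot,\cC_k)$ is convex, the Euler step multiplies it by at most $1-\eta$. Now let $\eta\to0$. For the last sentence note that constants are solutions.
\end{proof}

We shall use \eqref{eq:contr} in the following form. Let $p,q\in\RR^\Omega$ and $\chi=\indic{q>p}$. Then
\[
\EE\chi(A_kq-A_kp)+\EE(1-\chi)(A_kq-A_kp)_+\le\EE(A_kq-A_kp)_+\le\EE(q-p)_+=\EE\chi(q-p).
\]
Summing over $k$ gives
\begin{equation}\label{eq:Kato}
\EE\bigl[\indic{q>p}(Lq-Lp)\bigr]\le-\sum_k\EE\bigl[\indic{q\le p}(A_kq-A_kp)_+\bigr]\le0 .
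\end{equation}
Also, if $p_t,q_t$ are continuously differentiable in $t$, then $\EE(q_t-p_t)_+$ is absolutely continuous, with derivative $\EE[\indic{q>p}(q'-p')]$ for almost every $t$.

\subsubsection{Two comparison estimates}
Our first estimate bounds the motion of a solution at those points where a second solution is far from it.

\begin{lemma}\label{lem:far}
Let $u,v$ be solutions with $0\le u\le1$ and with either $v\ge u$ or $v\le u$. For $\theta\in(0,1]$ we have
\[
\int_0^\infty\EE\Bigl[\indic{|v-u|>\theta/4}\sum_k(A_ku-u)^2\Bigr]dt\le\frac{\EE|v_0-u_0|}{\theta}.
\]
\end{lemma}
\begin{proof}
Replacing $\cC_k,u,v$ by $-\cC_k,1-u,1-v$ if necessary, we may assume $v\ge u$. Let $\Phi(r)=r+\theta r(1-r)$ and $p=\Phi(u)$, so that $u\le p\le u+\theta/4$. On $[0,1]$ the function $\Phi$ is the minimum of its tangent lines $\ell$, which have non-negative slopes. For each of them $A_kp\le A_k\ell(u)=\ell(A_ku)$, and hence $A_kp\le\Phi(A_ku)$. Writing $G_k=A_ku-u$ and using that $\Phi$ is quadratic, we obtain
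\[
p'=\sum_k\Phi'(u)G_k=\sum_k\bigl(\Phi(A_ku)-\Phi(u)+\theta G_k^2\bigr)\ge Lp+\theta\sum_kG_k^2 .
\]
By \eqref{eq:Kato} with $q=v$, for almost every $t$ we thus have
\[
\frac{d}{dt}\EE(v-p)_+\le-\theta\,\EE\Bigl[\indic{v>p}\sum_kG_k^2\Bigr].
\]
Integrate this, noting that $\EE(v_0-p_0)_+\le\EE(v_0-u_0)$ and that $v-u>\theta/4$ implies $v>p$.
\end{proof}

The second estimate concerns points where two solutions are close. It says that a projection rarely separates them there.

\begin{lemma}\label{lem:near}
Let $v^-\le v^+$ be solutions and $\delta>0$. Then
\[
\int_0^\infty\sum_k\EE\bigl[\indic{v^+-v^-\le\delta}(A_kv^+-A_kv^--\delta)_+\bigr]dt\le\EE(v_0^+-v_0^-).
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:Kato} to the solutions $q=v^+$ and $p=v^-+\delta$. It shows that the integrand is at most $-\frac{d}{dt}\EE(q-p)_+$ for almost every $t$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:flow}}
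Let $u$ be the solution with $u_0=h$, and let $G_k=A_ku-u$, so that $|G_k|\le1$. Define the energy
\[
\cE(t)=\sum_k\|G_k\|^2=\sum_k\dist(u_t,\cC_k)^2 .
\]
We bound the $G_k$ one scale at a time, and are free to use a different sandwich for each scale.

\begin{lemma}\label{lem:scale}
For all $T>0$ and $\theta\in(0,1]$ we have
\[
\int_0^T\sum_k\EE(|G_k|-\theta)_+\,dt\le2T\,K_h\Bigl(\frac1{T\theta^2}\Bigr).
\]
\end{lemma}
\begin{proof}
Take a sandwich with costs $a,b$, and let $v^-$, $v^+$ and all $\varphi_k$ evolve under the flow. By Lemma~\ref{lem:basic}, at all times we have $v^-\le u\le v^+$ and $A_k\varphi_k=\varphi_k$. Set
\begin{align*}
w&=v^+-v^-,& z_k&=(\varphi_k-v^+)_++(v^--\varphi_k)_+,\\
\bar w_k&=A_kv^+-A_kv^-,& \bar z_k&=(\varphi_k-A_kv^+)_++(A_kv^--\varphi_k)_+.
\end{align*}
By \eqref{eq:contr} and Lemma~\ref{lem:basic} we have $\sum_k\EE\bar z_k\le\sum_k\EE z_k\le b$ at all times. Since $u$ lies between $v^-$ and $v^+$, we have $|u-\varphi_k|\le w+z_k$. Similarly $|A_ku-\varphi_k|\le\bar w_k+\bar z_k$, and so
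\[
|G_k|\le w+\bar w_k+z_k+\bar z_k .
\]

At points with $w\le\theta/2$ this gives $(|G_k|-\theta)_+\le(\bar w_k-\theta/2)_++z_k+\bar z_k$. By Lemma~\ref{lem:near} these points contribute at most $a+2Tb$ to the integral.

At points with $w>\theta/2$ we have $v^+-u>\theta/4$ or $u-v^->\theta/4$. Here we use $(|G_k|-\theta)_+\le G_k^2/(4\theta)$. By Lemma~\ref{lem:far}, applied to $v^+$ and to $v^-$, these points contribute at most $a/(4\theta^2)$.

The total is at most $2a/\theta^2+2Tb$. Taking the infimum over all sandwiches completes the proof.
\end{proof}

Now $G_k^2=2\int_0^1(|G_k|-\theta)_+\,d\theta$, and $\cE$ is non-increasing by Lemma~\ref{lem:basic}. With the substitution $\lambda=1/(T\theta^2)$, Lemma~\ref{lem:scale} therefore yields
\begin{equation}\label{eq:energy}
\cE(T)\le\frac1T\int_0^T\cE(t)\,dt\le4\int_0^1K_h\Bigl(\frac1{T\theta^2}\Bigr)d\theta\le\frac{2J}{\sqrt T}.
\end{equation}

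It remains to bound the length of the trajectory. The function $\dist(\cdot,\cC_k)^2$ is continuously differentiable, with gradient $2(u-A_ku)$ at $u$. Hence $\cE'=-2\|Lu\|^2$. Integrating by parts and using \eqref{eq:energy}, we get
\[
\int_0^1t^{3/4}\|Lu\|^2\,dt\le\frac38\int_0^1t^{-1/4}\cE(t)\,dt\le3J .
\]
As $\int_0^1t^{-3/4}dt=4$, the Cauchy--Schwarz inequality gives $\int_0^1\|Lu\|\,dt\le\sqrt{12J}$.

For large times we use that $\cE'\le-2\cE$ by Lemma~\ref{lem:basic}, that is, $\|Lu\|^2\ge\cE$. While $\cE>0$ we thus have $\|Lu\|\le\|Lu\|^2/\sqrt\cE=-(\sqrt\cE)'$, and once $\cE=0$ the solution is stationary. It follows that $\int_1^\infty\|Lu\|\,dt\le\sqrt{\cE(1)}\le\sqrt{2J}$.

So $u_t$ converges to a limit $u_\infty$ with $\|u_\infty-h\|^2\le(\sqrt{12}+\sqrt2)^2J\le24J$. By Lemma~\ref{lem:basic} this limit lies in every $\cC_k$, takes values in $[0,1]$, and has the same expectation as $h$. \qed

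\subsection{Removal theorems}

\subsubsection{The general approach}
We first assume that each $\Lambda_k$ is finite and that all values have positive probability. Let $\rho_k:\Lambda_k\times\Lambda_k\to[0,\infty]$ vanish on the diagonal and satisfy the triangle inequality; symmetry is not required. A function $F$ is \emph{$k$-Lipschitz on} $U\subseteq\Omega$ if
\[
F(x)-F(y)\le\rho_k(x_k,y_k)\quad\text{for all $k$-neighbours }x,y\in U .
\]
Let $\cL_k$ be the set of functions that are $k$-Lipschitz on $\Omega$, and let $\cL=\bigcap_k\cL_k$. A \emph{cover} for $f$ is a tuple $(Y,Y_1,\ldots,Y_N)$ of subsets of $\Omega$ such that, for each $k$, the function $f$ is $k$-Lipschitz on $\Omega\setminus(Y\cup Y_k)$. Let $K(\lambda)$ be the minimum of $\lambda\PP(Y)+\sum_k\PP(Y_k)$ over all covers.

\begin{theorem}\label{thm:general}
If $g$ minimizes $\EE|f-g|$ over $\cL$, then
\[
\PP(f\ne g)\le192\,J,\qquad\text{where }J=\int_0^\infty K(\lambda)\lambda^{-3/2}\,d\lambda .
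\]
\end{theorem}
\begin{proof}
A minimizer exists since $\cL$ is closed and non-empty. It suffices to show $\PP(f>g)\le96J$, for we can then apply this to $-f$ and $-g$, with the arguments of each $\rho_k$ interchanged.

Each $\cL_k$ is admissible; let $\Pi_k$ be the projection onto it. We claim that
\begin{equation}\label{eq:commL}
\Pi_j\cL_k\subseteq\cL_k\quad\text{for all }j,k .
\end{equation}
Let $j\ne k$, and call a set obtained by fixing all coordinates except the $j$-th a \emph{$j$-line}. As the measure is a product, $\Pi_j$ acts on every $j$-line by the same map $\RR^{\Lambda_j}\to\RR^{\Lambda_j}$. By Lemma~\ref{lem:proj} this map preserves order and commutes with adding constants. Now $F\in\cL_k$ means that $F|_\ell\le F|_{\ell'}+\rho_k(a,a')$ for all $j$-lines $\ell,\ell'$ that differ only in their $k$-th coordinates $a,a'$. These inequalities are preserved by $\Pi_j$, which proves \eqref{eq:commL}.

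Next we linearize at $g$. Write $x\to_ky$ if $x$ and $y$ agree outside the $k$-th coordinate and $g(x)-g(y)=\rho_k(x_k,y_k)$. This relation is reflexive. It is also transitive, by the triangle inequality and because $g\in\cL_k$. The set
\[
\cC_k=\{u:\ u(x)\le u(y)\text{ whenever }x\to_ky\}
\]
is an admissible cone; let $A_k$ be the projection onto it. We have $\cL_k\subseteq g+\cC_k$. Conversely, since $\Omega$ is finite, $u\in\cC_k$ implies $g+\eta u\in\cL_k$ for all small $\eta>0$. For any $u$, the point of $g+\cC_j$ nearest to $g+\eta u$ is $g+\eta A_ju$, and this lies in $\cL_j$ for small $\eta$. Hence $\Pi_j(g+\eta u)=g+\eta A_ju$ for small $\eta>0$. If $u\in\cC_k$, then \eqref{eq:commL} shows that $g+\eta A_ju\in\cL_k$, and so $A_ju\in\cC_k$. Thus \eqref{eq:comm} holds.

Let $h=\indic{f>g}$. We turn each cover into a sandwich for $h$. Put $U_k=\Omega\setminus(Y\cup Y_k)$. If $x,y\in U_k$ satisfy $x\to_ky$ and $h(x)=1$, then
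\[
f(y)\ge f(x)-\rho_k(x_k,y_k)>g(x)-\rho_k(x_k,y_k)=g(y),
\]
so $h(y)=1$. Let $\varphi_k$ be the indicator of the set of all $y$ such that $x\to_ky$ for some $x\in U_k$ with $h(x)=1$. Then $\varphi_k\in\cC_k$, and $\varphi_k=h$ on $U_k$. Let $v^-=0$ and $v^+=1$ on $Y$, and let $v^-=v^+=h$ elsewhere. This sandwich has costs $a=\PP(Y)$ and $b\le\sum_k\PP(Y_k)$, so $K_h\le K$. Proposition~\ref{prop:flow} provides $u\in\bigcap_k\cC_k$ with $u\ge0$, $\EE u=\EE h$ and $\|u-h\|^2\le24J$.

For small $\eta>0$ we have $g+\eta u\in\cL$, so the minimality of $g$ gives
\[
0\le\EE|f-g-\eta u|-\EE|f-g|=\eta\,\EE[u(1-2h)].
\]
Hence $\EE uh\le\EE u/2=\EE h/2$. Since $h^2=h$, it follows that
\[
\EE h/2\le\langle h,h-u\rangle\le\sqrt{\EE h}\,\|h-u\|,
\]
and so $\PP(f>g)=\EE h\le4\|h-u\|^2\le96J$.
\end{proof}

Suppose that $f$ is $k$-Lipschitz on $\Gamma_k$ for each $k$, and let $S(x)=|\{k:x\notin\Gamma_k\}|$. The cover $Y=\{S\ge\lambda\}$, $Y_k=\Omega\setminus(\Gamma_k\cup Y)$ shows that $K(\lambda)\le\EE\min\{\lambda,S\}$. Since $\int_0^\infty\min\{\lambda,s\}\lambda^{-3/2}d\lambda=4\sqrt s$, Theorem~\ref{thm:general} gives
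\begin{equation}\label{eq:fin1}
\PP(f\ne g)\le768\,\EE\sqrt S .
\end{equation}
If in addition $f$ is $k$-Lipschitz on $\Gamma$ for every $k$, then the covers $(\Omega\setminus\Gamma,\emptyset,\ldots,\emptyset)$ and $(\emptyset,\Omega\setminus\Gamma_1,\ldots,\Omega\setminus\Gamma_N)$ show that $K(\lambda)\le\min\{\lambda\eps,\EE S\}$. In this case
\begin{equation}\label{eq:fin2}
\PP(f\ne g)\le768\sqrt{\eps\,\EE S}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Apply \eqref{eq:fin1} with $\Gamma_k=\Omega\setminus Z_k$, where $\rho_k(a,a')=0$ if $a\le a'$ and $\rho_k(a,a')=\infty$ otherwise.
\end{proof}

\subsubsection{Arbitrary random variables}
From now on $\rho_k(a,a')=c_k\indic{a\ne a'}$, so that $\cL$ is the set of functions satisfying (L). For finite spaces, Theorem~\ref{thm:free} and Remark~\ref{rem:Marg} are \eqref{eq:fin1} and \eqref{eq:fin2}. The general case costs a factor of $2$.

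\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:free} and Remark~\ref{rem:Marg}]
Let $B$ denote the right hand side of \eqref{eq:fin1}, or of \eqref{eq:fin2} in the case of Remark~\ref{rem:Marg}. We construct $g$ satisfying (L) with $\PP(f\ne g)\le2B$, and may assume that $2B<1$.

Fix $n\ge1$. Partition each $\Lambda_k$ into finitely many cells of positive probability, in such a way that some function $\tilde f$, constant on products of cells, satisfies $\PP(|f-\tilde f|>1/n)\le1/n$. From each cell choose a representative according to the conditional distribution of $X_k$, independently of each other and of $X$. Let $\pi(x)$ arise from $x$ by replacing each coordinate with the representative of its cell. Over both sources of randomness, $\pi(X)$ has the distribution of $X$, and $\tilde f(\pi(X))=\tilde f(X)$. So
\[
\PP\bigl(|f(\pi(X))-f(X)|>2/n\bigr)\le2/n .
\]
For fixed $\pi$, the coordinates of $\pi(X)$ are independent and take finitely many values, so \eqref{eq:fin1} or \eqref{eq:fin2} applies to them. The resulting bound has average at most $B$ over the choice of $\pi$; for \eqref{eq:fin2} this uses the Cauchy--Schwarz inequality. Composing the approximating function with a suitable $\pi$, we obtain $g_n:\Omega\to\RR$ satisfying (L) such that $E_n=\{|f-g_n|>2/n\}$ has probability at most $B+2/n$.

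By the Banach--Saks theorem there are $n_1<n_2<\cdots$ such that the averages $j^{-1}\sum_{i\le j}\mathbf 1_{E_{n_i}}$ converge in $L^2$ to some $\psi$, and $\EE\psi\le B$. Along a subsequence of the $j$ they converge almost surely. Let $g$ be the upper limit, along this subsequence, of the pointwise lower medians of $g_{n_1},\ldots,g_{n_j}$. The inequalities $F(x)\le F(y)+c_k$ are preserved by medians and by upper limits. At almost every point with $\psi<1/2$, the proportion of $i\le j$ with $|f-g_{n_i}|\le2/n_i$ tends to a limit larger than $1/2$, so the medians tend to $f$. Hence $\PP(f\ne g)\le\PP(\psi\ge1/2)\le2B<1$. In particular $g$ is finite somewhere, and therefore everywhere, so it satisfies (L).

This proves Theorem~\ref{thm:free} and Remark~\ref{rem:Marg}. Taking $\Gamma_k=\Gamma$ gives \eqref{eq:main}, and Theorem~\ref{thm:McD} applied to $\pm g$ gives the tail bounds.
\end{proof}

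\subsubsection{Some consequences}
Below we use the standard fact that (L) implies $\Var g(X)\le\sigma^2/4$.

\begin{proof}[Proof of Remark~\ref{rem:centre}]
For (i), Chebyshev's inequality gives $\PP(|f(X)-m|\ge t)<1/2$ for all $t>\sigma$. For (ii), truncate $g$ to the given interval; this preserves (L) and \eqref{eq:main}.

For (iii), let $g$ be the minimizer from Theorem~\ref{thm:general}. On each $k$-line the values of $f$ lie in an interval of length $d_k$. This has a subinterval of length $c_k$ containing all values taken on $\Gamma$. Truncating to these subintervals gives $f_k\in\cL_k$ with $\EE|f-f_k|\le\eps(d_k-c_k)$. By \eqref{eq:contr} each $\Pi_k$ is an $L^1$-contraction, so $\EE|\Pi_kf-f|\le2\eps(d_k-c_k)$. By \eqref{eq:commL} we have $\Pi_N\cdots\Pi_1f\in\cL$. Telescoping, we conclude that
\[
\EE|f-g|\le\EE|\Pi_N\cdots\Pi_1f-f|\le\sum_k\EE|\Pi_kf-f|\le2\eps\sum_k(d_k-c_k).\qedhere
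\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
We may assume $\eps>0$. Let $x^{(k)}$ be $x$ with its $k$-th coordinate replaced by $a_k$. If $p_k>1/2$, set $\Gamma_k=\Gamma$. Otherwise set
\[
\Gamma_k=\{x:x_k=a_k\}\cup\{x\in\Gamma:x^{(k)}\in\Gamma\}.
\]
Two distinct $k$-neighbours in $\Gamma_k$ both lie in $\Gamma$, so Remark~\ref{rem:Marg} applies. For $p_k\le1/2$ we have $\PP(X^{(k)}\notin\Gamma)\le\eps/(1-p_k)\le2\eps$. So in both cases
\[
\PP(X\notin\Gamma_k)\le\PP(X\notin\Gamma\text{ and }X_k\ne a_k)+2p_k\eps .
\]
Let $R=|\{k:X_k\ne a_k\}|$. Jensen's inequality gives
\[
\EE(R\mid X\notin\Gamma)\le\log(\EE e^R/\eps)\le2\sum_kp_k+\log(1/\eps).
\]
Hence $\EE S\le\eps\bigl(4\sum_kp_k+\log(1/\eps)\bigr)$, and the claim follows from Remark~\ref{rem:Marg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perm}]
We use the Fisher--Yates shuffle. Let the $X_k$ be independent and uniform on $\{k,\ldots,n\}$, and consider the product of transpositions $\pi=(1\,X_1)(2\,X_2)\cdots(r\,X_r)$. Then $\pi([r])$ is a uniform $r$-subset, and for $r=n$ the permutation $\pi$ is uniform. Changing one $X_k$ multiplies $\pi$ by a permutation that moves at most three points. This replaces at most one element of $\pi([r])$, so in (i) condition (TL2) holds with $c_k=c$. In (ii), the two permutations differ by at most two transpositions, so (TL2) holds with $c_k=2c$. Now apply \eqref{eq:main}, and Theorem~\ref{thm:McD} to $\pm g$.
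\end{proof}

\subsection{The universal bad event}
As in~\cite{SS,W}, we stop when the conditional probability of leaving $\Gamma$ becomes large. To avoid the worst case changes we truncate $f$ to a moving window, and Theorem~\ref{thm:main} shows that moving the window costs very little.

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Set $s=16/\eta\ge16$ and $\gamma=1/(2Cs^2\sqrt N)$. Let $\cF_k$ be generated by $X_1,\ldots,X_k$; conditional expectations are defined pointwise by integrating over the remaining coordinates. Call $(x_1,\ldots,x_k)$ \emph{good} if $\PP(X\notin\Gamma\mid\cF_k)\le\gamma$ there. Let $\cB$ be the event that $(X_1,\ldots,X_k)$ is not good for some $0\le k\le N$. Then $\neg\cB\subseteq\Gamma$, and Doob's maximal inequality gives $\PP(\cB)\le\eps/\gamma$, as required. We may assume that $\eps\le\gamma$, since otherwise $\cB=\Omega$.

Rescale so that $\sigma=1$. Let $\hat f=f$ on $\Gamma$ and $\hat f=+\infty$ elsewhere. Write $[\,\cdot\,]_\theta$ for truncation to the interval $[\theta-s,\theta+s]$, and put $M_k(\theta)=\EE([\hat f]_\theta\mid\cF_k)$. Then $M_k(\theta)-\theta$ is continuous and non-increasing in $\theta$, and
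\begin{equation}\label{eq:shift}
M_k(\theta')-M_k(\theta)=\int_\theta^{\theta'}\PP(|\hat f-r|>s\mid\cF_k)\,dr .
\end{equation}

\emph{Step 1: a centred window contains almost all values.} We claim that at every good $(x_1,\ldots,x_k)$,
\begin{equation}\label{eq:window}
|M_k(\theta)-\theta|\le2\quad\text{implies}\quad\PP(|\hat f-\theta|>s\mid\cF_k)\le5/s^2 .
\end{equation}
Apply Theorem~\ref{thm:main} to the remaining variables. It shows that $\hat f$ equals a function of variance at most $1/4$, except with conditional probability $(C\sqrt N+1)\gamma\le s^{-2}$. (For $k=N$ this is trivial.) By Chebyshev's inequality there is $m'$ with $\PP(|\hat f-m'|\ge s/4\mid\cF_k)\le5/s^2$. If $|\theta-m'|>s/2$, then $|M_k(\theta)-\theta|\ge(1-5/s^2)s/4-5/s>2$. So $|\theta-m'|\le s/2$, and \eqref{eq:window} follows.

\emph{Step 2: one-step changes.} Fix $\theta$ and a good $(x_1,\ldots,x_{k-1})$. Let $y(a)$ be the value of $M_k(\theta)$ when $X_k=a$, and call $a$ good if $(x_1,\ldots,x_{k-1},a)$ is good. Such values exist by averaging. If $x\in\Gamma$ and $x'$ is any $k$-neighbour of $x$, then $\hat f(x')\ge\hat f(x)-c_k$. So for good $a$ and arbitrary $a'$ we have
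\[
y(a')\ge y(a)-\Delta_k,\qquad\text{where }\Delta_k=c_k+2s\gamma .
\]
Let $y^*$ be the supremum of $y$ over the good values. Then $\min\{y,y^*\}$ takes values in $[y^*-\Delta_k,y^*]$, equals $y$ at good values, and has mean at most $M_{k-1}(\theta)$. It follows that
\begin{equation}\label{eq:onestep}
M_k(\theta)-M_{k-1}(\theta)\le\Delta_k\quad\text{if $X_k$ is good},
\end{equation}
and Hoeffding's lemma gives, for all $\lambda\ge0$,
\begin{equation}\label{eq:mgf}
\EE\bigl(\indic{X_k\text{ is good}}\,e^{\lambda(M_k(\theta)-M_{k-1}(\theta))}\mid\cF_{k-1}\bigr)\le e^{\lambda^2\Delta_k^2/8}.
\end{equation}
Note that $(\sum_k\Delta_k^2)^{1/2}\le1+2s\gamma\sqrt N\le1+1/s$. In particular $\Delta_k\le2$.

\emph{Step 3: moving the window.} Let $\theta_0=m+3/s$. We have $\PP(\hat f\ne g)\le s^{-2}$ and $[g]_{\theta_0}\le g+(\theta_0-s-g)_+$. Using $(\xi-r)_+\le\xi^2/(4r)$ for $r>0$, we obtain
\[
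M_0(\theta_0)\le\frac2s+m+\frac{\Var g}{4(s-3/s)}\le\theta_0 .
\]
As long as $(X_1,\ldots,X_k)$ remains good, let $\theta_k$ be the least $\theta\ge\theta_{k-1}$ with $M_k(\theta)\le\theta$. This exists because $\gamma<1/2$, and it is $\cF_k$-measurable. On $\neg\cB$ define
\[
W=\sum_{k\in[N]}\bigl(M_k(\theta_{k-1})-M_{k-1}(\theta_{k-1})\bigr).
\]
Iterating \eqref{eq:mgf} gives $\EE(\mathbf 1_{\neg\cB}\,e^{\lambda W})\le e^{\lambda^2(1+1/s)^2/8}$, and so by Markov's inequality
\begin{equation}\label{eq:W}
\PP\bigl(W\ge(1+1/s)t\text{ and }\neg\cB\bigr)\le e^{-2t^2}.
\end{equation}

Suppose that $\neg\cB$ holds. For $\theta_{k-1}\le\theta<\theta_k$, monotonicity and \eqref{eq:onestep} give
\[
0<M_k(\theta)-\theta\le M_k(\theta_{k-1})-\theta_{k-1}\le M_k(\theta_{k-1})-M_{k-1}(\theta_{k-1})\le2 .
\]
By \eqref{eq:shift} and \eqref{eq:window} we thus have $M_k(\theta_k)-M_k(\theta_{k-1})\le5s^{-2}(\theta_k-\theta_{k-1})$. Telescoping, we find
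\[
W\ge M_N(\theta_N)-\theta_0-5s^{-2}(\theta_N-\theta_0).
\]
Since $M_N(\theta_N)=[f(X)]_{\theta_N}$ is at most $\theta_N$, it equals $\max\{f(X),\theta_N-s\}$. Therefore
\[
W\ge(1-5s^{-2})\bigl(M_N(\theta_N)-\theta_0\bigr)-5/s\ge(1-5s^{-2})(f(X)-\theta_0)-5/s .
\]
If $f(X)\ge m+(1+\eta)t+\eta$, then $f(X)-\theta_0\ge(1+16/s)t+13/s$, and so $W\ge(1+1/s)t$. The theorem now follows from \eqref{eq:W}.
\end{proof}

\section{Examples showing optimality}\label{sec:examples}
\begin{proof}[Proof of Proposition~\ref{prop:opt}]
(i) Let $n=N-j$ and $|x|=\sum_{k>j}x_k$. Let $Q$ be the subcube $x_1=\cdots=x_j=0$, and define
\[
f(x)=|x|+\indic{x\in Q\text{ and }|x|>n/2}.
\]
Let $\Gamma$ be the complement of the two middle layers $|x|=(n\pm1)/2$ of $Q$. Then (L) fails only for pairs of points outside $\Gamma$. Moreover $\eps=\Theta(2^{-j}/\sqrt n)$ and $\eps\le2^{1-j}/\sqrt n$. A symmetric chain decomposition of $Q$ matches each $x\in Q$ with $|x|<n/2$ to a point $y\ge x$ of $Q$ with $|y|>n/2$, and this matching is perfect. For every matched pair, $f(y)-f(x)$ exceeds the Hamming distance of $x$ and $y$. So any $g$ satisfying (L) differs from $f$ at $x$ or at $y$, and $\PP(f\ne g)\ge2^{-j-1}\ge\sqrt n\,\eps/4$.

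(ii) Take $\Gamma$ as in (i) with $j=0$, and $f(x)=D\indic{|x|>N/2}$.

(iii) Index the coordinates by the non-zero vectors of $\mathbb F_2^r$, and let $H(x)=\sum_ix_i\,i\in\mathbb F_2^r$. Fix $v\ne0$ and let $\Gamma=\{x:H(x)\notin\{0,v\}\}$, so that $\eps=2/(N+1)$. For $x\in\Gamma$, let $x^*$ be obtained by flipping the coordinates $H(x)$ and $H(x)+v$. Then $H(x^*)=H(x)+v$, so the pairs $\{x,x^*\}$ partition $\Gamma$. The two common neighbours of $x$ and $x^*$ have $H$-values $0$ and $v$, and thus lie outside $\Gamma$.

On $\Gamma$, let $f_x$ be the minimum of $3$ and the distance from $x$ in the subgraph of the cube induced by $\Gamma$; elsewhere let $f_x=0$. This function satisfies (TL2). But $f_x(x^*)-f_x(x)=3$, while $x$ and $x^*$ have Hamming distance $2$. So $\cB$ contains $x$ or $x^*$ for every $x\in\Gamma$. As it also contains $\Omega\setminus\Gamma$, we have $\PP(\cB)\ge1/2$.
\end{proof}

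\end{document}
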